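\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{A Sharp Criterion for the Localization Length of Stationary States in the Random Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tails of stationary states of the one-dimensional nonlinear Schr\"odinger equation with a white noise potential are determined rigorously, at any fixed energy and for any strength and sign of the nonlinearity $|\psi|^p\psi$. Almost surely, all states with $|\phi|^p$ below a decreasing subexponential envelope have the localization length of the linear equation if and only if the envelope is integrable. Below every nonintegrable envelope there is a continuum of normalizable states that are not exponentially localized. For the cubic equation the borderline is $\phi^2\sim1/|x|$. It is also proved that every bounded state, localized or not, falls off from its peaks at the linear rate.
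\end{abstract}

\maketitle

This work concerns the decay of stationary solutions of the one-dimensional nonlinear Schr\"odinger equation (NLSE) in a random potential. The equation models light in disordered photonic lattices and condensates in random traps, and a basic question is which features of Anderson localization \cite{Anderson} remain when the nonlinearity is present \cite{FKS}. For lattice versions, localized stationary solutions \cite{AF} and quasi-periodic solutions \cite{BW} have been constructed. For white noise, Iomin and Fishman \cite{IF} argued that stationary states typically have the localization length of the linear problem. They inferred this from the growth of moments in the initial value problem. For a focusing nonlinearity these moments in fact grow only algebraically \cite{MM}. The calculation was later restricted to the limit of vanishing initial amplitude, and the passage to stationary states remained heuristic \cite{FIM}. In the opposite direction, Kopidakis and Aubry \cite{KA} found numerically that distant linear modes can be tuned by their amplitudes to a common frequency, which produces states with many peaks. Aubry and Schilling \cite{AS} studied such conjectures rigorously for an anharmonic system coupled to a harmonic bath. Exponential decay is known for energies in a spectral gap \cite{Pankov}, but for white noise the spectrum is the whole line \cite{DL}. To our knowledge, no criterion was available for deciding which states have the linear localization length.

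The model is
\begin{equation}\label{nlse}
i\partial_t\psi=H\psi+\beta|\psi|^p\psi\,,\qquad H=-\partial_x^2+V(x)\,,\qquad p>0\,,
\end{equation}
where $V=Y'$ and $Y$ is a two-sided Brownian motion, normalized by $\lgl V(x)V(x')\rgl=2\sigma^2\delta(x-x')$ with $\sigma>0$. The cubic case is $p=2$. Setting $\psi=e^{-i\omega t}\phi(x)$ gives
\begin{equation}\label{stat}
(H-\omega)\phi+\beta|\phi|^p\phi=0\,.
\end{equation}
A \emph{state} will mean a nonzero real $C^1$ solution of Eq.~(\ref{stat}) on the whole line, with $V\phi=(Y\phi)'-Y\phi'$ as a distribution. We write $\vec u=(u,u')$ and $\vec u\wedge\vec v=uv'-u'v$.

The following facts about the linear equation $Hu=\omega u$ will be used \cite{LGP,DL}. For each $\omega$, almost surely, there is a solution $u_+$, unique up to a factor, for which $|\vec u_+|$ decays at $+\infty$ with the exponential rate
\begin{equation}\label{gamma}
\gamma=\frac{\sigma^2}{2}\,
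\frac{\int_0^\infty t^{1/2}e^{-\omega t-\sigma^4t^3/12}\,dt}
{\int_0^\infty t^{-1/2}e^{-\omega t-\sigma^4t^3/12}\,dt}>0\,.
\end{equation}
All other solutions grow there with the rate $\gamma$. A solution $u_-$ has the same role at $-\infty$. The linear localization length is $1/\gamma$. Note that $\gamma$ is the self-averaging exponent, called $\gamma_s$ in \cite{IF}, and not the moment exponent computed there.

An \emph{envelope} is a nonincreasing function $f:[0,\infty)\to(0,\infty)$ with $\ln f(x)=o(x)$. We call $[n,n+1]$ the $n$th cell, put $f_n=f_{-n-1}=f(n)$ for $n\ge0$, and define $N_n=\int_n^{n+1}|\phi|^p\,dx$. Fix $\omega$, $\sigma$, $p$ and an envelope $f$. It will be proved that the following statements hold with probability one, simultaneously for all real $\beta$ and all states.

\medskip\noindent
(I) \emph{If $\int_0^\infty f<\infty$, every state with $\sup_nN_n<\infty$ satisfies, as $|x|\to\infty$,}
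\begin{equation}\label{profile}
\ln|\vec\phi(x)|=-\gamma\,\dist(x,S)+o(|x|)\,,\qquad S=\{0\}\cup\{n:N_n\ge f_n\}\,.
\end{equation}
(II) \emph{If $\int_0^\infty f<\infty$, every state with $N_n=O(f_n)$ has the localization length $1/\gamma$. More precisely, there are constants $a_\pm\neq0$ such that}
\begin{equation}\label{tail}
\vec\phi(x)=a_\pm\vec u_\pm(x)+O\big(e^{-(p+1)\gamma|x|+o(|x|)}\big)\,,\qquad x\to\pm\infty\,.
\end{equation}
(III) \emph{If $\int_0^\infty f=\infty$ and $\beta\neq0$, there is a continuum of states that lie in $L^q(\mathbb R)$ for all $q>0$ and satisfy}
\begin{equation}\label{anom}
|\phi(x)|^p\le f(|x|)\,,\qquad\int\frac{|\phi(x)|^p}{f(|x|)}\,dx\le1\,,\qquad
\limsup_{x\to+\infty}\frac{\ln|\phi(x)|}{x}=0\,.
\end{equation}

\medskip
Either of the first two bounds in Eq.~(\ref{anom}) implies $N_n\le f_n$, so (II) and (III) together form a necessary and sufficient test. For the cubic equation, a finite moment $\int|x|\ln^{1+\epsilon}(2+|x|)\,\phi^2dx$ with some $\epsilon>0$ forces the linear localization length. In particular, so does a finite mean square width. With $\epsilon=0$ this is false. Statement (I) excludes intermediate rates: for a bounded state, $\limsup x^{-1}\ln|\vec\phi|$ at $+\infty$ equals either $-\gamma$ or $0$.

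The threshold has a simple origin. Near the point $x$ the nonlinearity can shift a linear level by about $f(x)$, and the expected number of levels that can be brought into resonance with $\omega$ is of order $\int f$. To make this exact we use spectral averaging, in the spirit of \cite{Wegner}, and a product of integrals of the type introduced by Muckenhoupt \cite{Muck}. The potential $\beta|\phi|^p$ depends on $V$ in an uncontrolled way, so all perturbations below the envelope must be treated at once. For exponentially small perturbations, stability of the Lyapunov exponent is a deterministic fact \cite{KLS}. The states in (III) come from a Lyapunov--Schmidt construction based on the tuning mechanism of \cite{KA}.

We begin with the linear equation. Let $T(y,x)$ be its transfer matrix, so that $\vec u(y)=T(y,x)\vec u(x)$ and $\det T=1$. Let $\Lambda_n$ be one plus the oscillation of $Y$ on the $n$th cell. There is a constant $C_0(\omega)$ such that, with $M_n=e^{C_0\Lambda_n}$, for every solution $u$ and all $x,y$ in the cell,
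\begin{equation}\label{local}
\|T(y,x)\|\le M_n\,,\qquad
|u|\ge M_n^{-1}|\vec u(x)|\ \text{ on a subinterval of length }M_n^{-1}.
\end{equation}
Indeed, with $\tilde Y=Y-Y(n)$ the vector $X=(u,(u'-\tilde Yu)/\Lambda_n)$ obeys
\[
X_1'=\tilde YX_1+\Lambda_nX_2\,,\qquad X_2'=-(\omega+\tilde Y^2)X_1/\Lambda_n-\tilde YX_2\,.
\]
The coefficients are $O(\Lambda_n)$, and $|X|$ and $|\vec u|$ agree up to a factor $O(\Lambda_n)$. Gronwall's inequality gives the first bound. On $[n,n+c/\Lambda_n]$, with $c$ small, $X$ differs from $X(n)$ by less than $|X(n)|/10$. Hence either $|u|\ge|X(n)|/10$ or $|u'|\ge\Lambda_n|X(n)|/2$ throughout this interval, which gives the second bound. The argument is valid for any continuous $Y$. For Brownian motion all moments of $M_n$ are finite, and $\Lambda_n=o(|n|)$ almost surely.

Next, let $e$ be a unit vector and let $\theta$ be the polar angle of $T(1,0)e$ modulo $\pi$. For every $k\ge0$ and every interval $J$,
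\begin{equation}\label{aver}
\lgl M_0^k\,{\bf 1}_{\theta\in J}\rgl\le C_k|J|\,,
\end{equation}
uniformly in $e$. To see this, write $Y(x)-Y(0)=Y_0(x)+\lambda x$ on $[0,1]$, where $Y_0$ is a Brownian bridge and $\lambda$ is an independent Gaussian variable. Since $(\vec u\wedge\partial_\lambda\vec u)'=u^2$, Eq.~(\ref{local}) gives
\[
M_0^{-3}\le\partial_\lambda\theta=|\vec u(1)|^{-2}\int_0^1u^2dx\le M_0^2\,.
\]
For $\lambda\in[j,j+1]$ one has $M_0\le\bar M_j=\exp[C_0(2+2\max|Y_0|+|j|)]$. The set of such $\lambda$ with $\theta\in J$ therefore has measure at most $(2+\bar M_j^2)\bar M_j^3|J|$. Multiplying by $\bar M_j^k$ and by the maximum of the Gaussian density on $[j,j+1]$, summing over $j$ and averaging over $Y_0$, one obtains Eq.~(\ref{aver}). Moreover, $\theta$ takes every value as $\lambda$ varies, because a regular Sturm--Liouville problem has eigenvalues for all separated boundary conditions \cite{Weidmann,DL}. Thus the density of $\theta$ is positive almost everywhere.

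The direction of $\vec u_-(n)$ depends only on the potential to the left of $n$, and that of $\vec u_+(n)$ only on the potential to the right. These directions are therefore independent. By the preceding paragraph and its mirror image, both have bounded and almost everywhere positive densities. In particular they almost surely differ, and we can normalize the solutions so that
\begin{equation}\label{osel}
\vec u_+\wedge\vec u_-=1\,,\qquad\ln|\vec u_\pm(x)|=\mp\gamma x+o(|x|)\quad\text{as }|x|\to\infty\,.
\end{equation}

The strength of the resonances near the $n$th cell is measured by
\[
Q_n=F_n^+F_n^-\,,\qquad F_n^+=\sum_{k\ge n}\max_{[k,k+1]}|\vec u_+|\,,\qquad F_n^-=\sum_{k\le n}\max_{[k,k+1]}|\vec u_-|\,.
\]
The sequence $Q_n$ is stationary. We claim that it obeys the Cauchy-type bound
\begin{equation}\label{cauchy}
\Prob(Q_n>t)\le C/t\,.
\end{equation}
Consider first $\nu_j=\sup_{|e|=1}\lgl|T(j,0)e|^{-1}\rgl$, which is submultiplicative by independence. Let $e_\theta$ be the unit vector with angle $\theta$. For a unimodular matrix $T$ there is a $\theta_0$ such that
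\[
|T e_\theta|\ge\max\big(\|T\|\,|\cos(\theta-\theta_0)|,\|T\|^{-1}\big)\ge\|T\|^{1/2}|\cos(\theta-\theta_0)|^{3/4}.
\]
Applying Eq.~(\ref{aver}) with $k=1$ to the first cell yields $\nu_{j+1}\le C\lgl\|T(j,0)\|^{-1/2}\rgl$. This tends to zero because $\gamma>0$, so $\nu_j$ decays exponentially. It follows that
\[
Z_-=\frac{F^-_{-1}}{|\vec u_-(0)|}\le\sum_{j\ge0}M_{-j-1}\frac{|\vec u_-(-j)|}{|\vec u_-(0)|}
\]
has a finite mean, at most $\lgl M_0\rgl\sum_j\nu_j$. Here we used that $M_{-j-1}$ and the direction of $\vec u_-(-j)$ are independent of $T(0,-j)$. By reflection, $Z_+=F_1^+/|\vec u_+(1)|$ also has a finite mean. If $\alpha$ is the angle between $\vec u_+(1)$ and $\vec u_-(1)$, the unit Wronskian gives $|\vec u_+(1)||\vec u_-(0)|\le M_0/|\sin\alpha|$. Therefore
\[
Q_0\le(1+Z_-)(1+Z_+)\,M_0^3/|\sin\alpha|\,.
\]
Now condition on the potential outside $[0,1]$, which fixes $Z_\pm$ and the directions of $\vec u_-(0)$ and $\vec u_+(1)$. By Eq.~(\ref{aver}) with $k=4$,
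\[
\Prob\Big(\frac{M_0^3}{|\sin\alpha|}>t\Big)\le\sum_{i\ge0}\Prob\Big(M_0\ge2^i,\ |\sin\alpha|<\frac{2^{3i+3}}t\Big)\le\frac Ct\sum_{i\ge0}2^{-i}.
\]
Averaging over the independent variables $Z_\pm$ proves Eq.~(\ref{cauchy}). By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{BC}
f(n/2)\,Q_n\to0\quad(n\to+\infty)\qquad\text{if }\ \int_0^\infty f<\infty\,.
\end{equation}

For a nonintegrable envelope we need to show instead that resonances do occur. For an integer $n$, let $\zeta_n$ equal $u_+(x)/u_+(n)$ for $x\ge n$ and $u_-(x)/u_-(n)$ for $x\le n$. Then
\begin{equation}\label{detune}
(H-\omega)\zeta_n=\Delta_n\,\delta(x-n)\,,\qquad
\Delta_n=\frac{u_-'(n)}{u_-(n)}-\frac{u_+'(n)}{u_+(n)}=\frac1{u_+(n)u_-(n)}\,.
\end{equation}
Let $s_n$ be the linear solution with $\vec s_n(n)=(0,1)$. Fix $\eta>0$ so small that $\kappa=\gamma-\eta$ satisfies $p\kappa>2\eta$. We call the site $n$ \emph{regular} if
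\begin{equation}\label{regular}
|\vec\zeta_n(x)|\le Ke^{-\kappa|x-n|}\,,\qquad|\vec s_n(x)|\le Ke^{(\gamma+\eta)|x-n|}\qquad\text{for all }x\neq n\,.
\end{equation}
The conditions for $x>n$ and for $x<n$ involve independent halves of the potential, and their probabilities tend to one as $K\to\infty$. Let $P_K^\pm$ be the density of $u_\pm'(n)/u_\pm(n)$ restricted to the event that the corresponding half of Eq.~(\ref{regular}) holds. These functions are bounded and integrable, and they increase with $K$ to almost everywhere positive limits. On the event that $n$ is regular, $\Delta_n$ has the density $\int P_K^-(R+\Delta)P_K^+(R)\,dR$. As a convolution of $L^2$ functions it is continuous in $\Delta$, and it is positive at $\Delta=0$ if $K$ is large. We fix such a $K$.

Given the sign of $\beta$, let $E_n(r)$ be the event that $n$ is regular and $0<-{\rm sgn}(\beta)\Delta_n<r$. For small $r,r'$ and $n<m$,
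\begin{equation}\label{pair}
cr\le\Prob\,E_n(r)\le Cr\,,\qquad
\Prob\big(E_n(r)\cap E_m(r')\big)\le Cr\big(r'+e^{-\kappa(m-n)}\big)\,.
\end{equation}
The first estimate was just shown. For the second, choose a coordinate vector $e$ with $|T(m,n)e|\ge1$, and let $e^*$ be the unit vector along $T(m,n)e$. On $E_m(r')$, conservation of the Wronskian gives
\[
|e^*\wedge\vec\zeta_m(m-0)|\le|e\wedge\vec\zeta_m(n)|\le Ke^{-\kappa(m-n)}.
\]
The vector $\vec\zeta_m(m+0)$ has norm at least one and differs from $\vec\zeta_m(m-0)$ by less than $r'$. So the sine of the angle between $e^*$ and $\vec u_+(m)$ is at most $Ke^{-\kappa(m-n)}+r'$. This last event depends only on the potential to the right of $n$. Its probability is at most $C(r'+e^{-\kappa(m-n)})$, since the direction of $\vec u_+(m)$ is independent of $e^*$ and has a bounded density. Given the potential to the right of $n$, the density of $\Delta_n$ is bounded, which supplies the factor $Cr$.

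Suppose $\int f=\infty$ and put $r_n=f(2n)/\sum_{k=0}^nf(2k)$. This sequence decreases to zero and is $o(f(2n))$, while $\sum r_n=\infty$ by the Abel--Dini theorem. The Kochen--Stone lemma \cite{KS} states that, if $\sum\Prob\,E_n=\infty$, infinitely many of the events $E_n$ occur with probability at least
\[
\limsup_{L\to\infty}\Big(\sum_{n\le L}\Prob\,E_n\Big)^2\Big/\sum_{n,m\le L}\Prob(E_n\cap E_m)\,.
\]
For $E_n=E_n(r_n)$ this is positive by Eq.~(\ref{pair}). The event that infinitely many occur is contained in its translate by one cell, because $E_{n+1}(r_{n+1})\subset E_{n+1}(r_n)$. It is therefore invariant up to a null set, and ergodicity gives
\begin{equation}\label{io}
\Prob\big(E_n(r_n)\text{ occurs for infinitely many }n>0\big)=1\qquad\text{if }\ \int_0^\infty f=\infty\,.
\end{equation}

We now turn to the nonlinear equation. From here on the realization is fixed and the arguments are deterministic. Let $f$ be integrable, so that Eq.~(\ref{BC}) holds, and consider
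\begin{equation}\label{pert}
(H+W-\omega)v=0\quad\text{for }x\ge0\,,\qquad\int_n^{n+1}|W|\,dx\le Lf(n)\quad\text{for }n\ge0\,,
\end{equation}
with an otherwise arbitrary real $W$. We show that for every $\epsilon>0$ there are an integer $x_0$ and a constant $C$, \emph{both independent of $W$}, such that Eq.~(\ref{pert}) has two solutions with
\begin{equation}\label{vpm}
\vec v_+\wedge\vec v_-=1\,,\qquad|\vec v_\pm(x)|\le Ce^{(\mp\gamma+\epsilon)x}\qquad\text{for }x\ge x_0\,.
\end{equation}
By variation of constants, $\vec v=a\vec u_++b\vec u_-$ solves Eq.~(\ref{pert}) exactly when
\begin{equation}\label{ab}
a'=-Wvu_-\,,\qquad b'=Wvu_+\,.
\end{equation}
Put $g=|W|+f$, $A(x)=\int_x^\infty gu_+^2$ and $B(x)=\int_0^xgu_-^2$. For $x$ in the $n$th cell,
\[
A(x)\le Cf(n)(F_n^+)^2\,,\qquad B(x)\le Cf(n/2)(F_n^-)^2+C(F^-_{\lfloor n/2\rfloor})^2\,,
\]
and $F_n^+F^-_{\lfloor n/2\rfloor}\to0$ by Eq.~(\ref{osel}). Let $\epsilon'=\min(\epsilon/20,1/64)$. By Eq.~(\ref{BC}) we can choose $x_0\ge1$, independent of $W$, such that for $x\ge x_0$ and $n\ge x_0$
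\begin{equation}\label{small}
A(x)B(x)\le\epsilon'\,,\qquad\int_n^{n+1}g|u_+u_-|\le\epsilon'\,,\qquad\int_n^{n+1}gAu_-^2\le\epsilon'\,.
\end{equation}
Integration by parts then gives
\[
\int_x^\infty gA^2u_-^2=\int_x^\infty A^2\,dB\le2\int_x^\infty AB\,(-dA)\le2\epsilon'A(x)\,.
\]
Consider the Riccati equation for the ratio $z=b/a$ in the integral form
\[
z(x)=-\int_x^\infty W(u_++zu_-)^2\,,
\]
on the set of continuous functions with $|z|\le4A$ on $[x_0,\infty)$ and with the distance $\sup|z-\tilde z|/A$. The right hand side is bounded by $(2+64\epsilon')A\le4A$. By the Cauchy--Schwarz inequality its Lipschitz constant is at most $2\sqrt{2\epsilon'}+16\epsilon'<1$. Hence a solution $z$ exists. Define
\[
h(x)=\exp\Big[-\int_{x_0}^xWu_-(u_++zu_-)\Big]\,,\qquad
\vec v_+=h(\vec u_++z\vec u_-)\,,\qquad
\vec v_-=\frac{\vec u_-}h-\vec v_+\int_{x_0}^x\frac{Wu_-^2}{h^2}\,.
\]
Substitution in Eq.~(\ref{ab}) shows that $v_\pm$ are solutions, and their Wronskian is one. Equation~(\ref{small}) gives $|\ln h|\le5\epsilon'x$. Together with $|z|\le4A$ and Eq.~(\ref{osel}), this gives $|\vec v_+|\le Ce^{(-\gamma+6\epsilon')x}$ and $|\vec v_-|\le Ce^{(\gamma+17\epsilon')x}$, which proves Eq.~(\ref{vpm}).

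To prove (I) it suffices, by reflection, to consider $x\to+\infty$. A state solves the linear equation with $Y$ replaced by $Y+\beta\int|\phi|^p$, which increases $\Lambda_n$ by at most $|\beta|N_n$. If the $N_n$ are bounded, Eq.~(\ref{local}) therefore yields
\[
\ln|\vec\phi(x)|=p^{-1}\ln N_n+o(n)\qquad\text{for }x\in[n,n+1]\,.
\]
Thus $\ln|\vec\phi(x)|\le o(x)$ everywhere, and $\ln|\vec\phi(x)|=o(x)$ on the cells labelled by $S$. Fix $\epsilon\le\gamma/4$ and take $x_0$ from Eq.~(\ref{vpm}) with $L=|\beta|$. Let $\Sigma$ be the union of $[0,x_0]$ and of the cells labelled by $n\in S$, $n\ge0$. Then $\big|\ln|\vec\phi(x)|\big|\le\epsilon x+C$ on $\Sigma$, and $\dist(x,\Sigma)-\dist(x,S)$ is bounded for $x\ge0$.

Let $(x_1,x_2)$, with $x_2\le\infty$, be a component of $[0,\infty)\setminus\Sigma$. Take $W=\beta|\phi|^p$ on this interval and $W=0$ elsewhere. This is admissible in Eq.~(\ref{pert}), so $\vec\phi=\alpha_+\vec v_++\alpha_-\vec v_-$ on the interval, with constant coefficients $|\alpha_\pm|=|\vec\phi\wedge\vec v_\mp|$. Equation~(\ref{vpm}) then bounds $|\vec\phi|$ from both sides:
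\begin{equation}\label{tent}
\big|\ln|\vec\phi(x)|-\ell(x)\big|\le\epsilon x+C\,,\qquad
\ell(x)=\max\big(\ln|\alpha_+|-\gamma x,\ \ln|\alpha_-|+\gamma x\big)\,,
\end{equation}
where $C$ does not depend on the component. At a finite endpoint, $|\ell(x_i)|\le2\epsilon x_i+C$. If $x_2=\infty$, the absence of exponential growth forces $\alpha_-=0$, so that $\ell(x)=\ell(x_1)-\gamma(x-x_1)$. If $x_2<\infty$, then
\[
\ell(x)=\max\big[\ell(x_1)-\gamma(x-x_1),\ \ell(x_2)-\gamma(x_2-x)\big]\,.
\]
When $x_2\le4x$, both $|\ell(x_i)|$ are at most $8\epsilon x+C$. When $x_2>4x$, the nearest point of $\Sigma$ is $x_1$, and the second entry is at most $-\gamma x+C\le-\gamma(x-x_1)+C$. In all cases $|\ell(x)+\gamma\,\dist(x,\Sigma)|\le8\epsilon x+C$. Since $\epsilon$ is arbitrary, Eq.~(\ref{profile}) follows.

For (II), multiply $f$ by a constant so large that $S=\{0\}$. This does not affect Eq.~(\ref{BC}). Then (I) gives $|\vec\phi|=e^{-\gamma x+o(x)}$. In Eq.~(\ref{ab}), with $v=\phi$ and $W=\beta|\phi|^p$, we now have $|a'|\le e^{-p\gamma x+o(x)}$ and $|b'|\le e^{-(p+2)\gamma x+o(x)}$, while $b=\vec u_+\wedge\vec\phi\to0$. Integrating from infinity gives Eq.~(\ref{tail}) with $a_+=a(\infty)$. This constant cannot vanish, since the decay rate of $\vec\phi$ is exactly $\gamma$. The other end is treated in the same way.

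It remains to prove (III). By Eq.~(\ref{io}) there are infinitely many sites $n>0$ at which $E_n(r_n)$ holds. Along them $\Delta_n\to0$, and $\ln|\Delta_n|=o(n)$ by Eqs.~(\ref{osel}) and (\ref{detune}). For any given $D$ we may therefore select from them, one after another and as far out as we wish, sites $n_1<n_2<\dots$ such that
\begin{equation}\label{sep}
n_{j+1}-n_j\ge2D+\kappa^{-1}|\ln(\rho_j/\rho_{j+1})|\,,\qquad\rho_j=(-\Delta_{n_j}/\beta)^{1/p}>0\,.
\end{equation}
We abbreviate $\zeta_{n_j}$ and $s_{n_j}$ to $\zeta_j$ and $s_j$, and put
\[
w_j(x)=\rho_je^{-\kappa|x-n_j|}\,,\qquad w=\sum_jw_j\,,\qquad\tau=e^{-\kappa D}\le\tfrac12\,.
\]
In the construction below, constants depend only on $K$, $p$, $\gamma$ and $\eta$. By Eq.~(\ref{sep}), $w_j=w_{j+1}$ at a point $y_j\in[n_j+D,n_{j+1}-D]$. The ratio $w_{j+1}/w_j$ equals $e^{2\kappa(x-y_j)}$ between the two sites and is constant on either side of them. Summing geometric series, one finds for the intervals $I_j=(y_{j-1},y_j]$, with $y_0=-\infty$,
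\begin{equation}\label{dom}
w\le5w_j\ \text{ on }I_j\,,\qquad w-w_j\le4\tau w_j\ \text{ for }|x-n_j|\le D/2\,.
\end{equation}
The numbers $\mu_j=\int|\zeta_j|^{p+2}$ lie between two positive constants, by Eq.~(\ref{regular}) and $\zeta_j(n_j)=1$. Let $\bar c_j=\pm\rho_j\mu_j^{-1/p}$, with an arbitrary sign for each $j$. Let ${\cal C}$ be the set of pairs $(c,\phi)$, consisting of a real sequence and a continuous function, such that
\[
\tfrac12\le c_j/\bar c_j\le2\ \text{ for all }j\,,\qquad\Big|\phi-\sum_jc_j\zeta_j\Big|\le\tau w\,.
\]
This set is nonempty and convex. It is closed under convergence of each $c_j$ together with locally uniform convergence of $\phi$.

For $(c,\phi)\in{\cal C}$, let $G_j$ equal $|\phi|^p\phi$ on $I_j$ and zero elsewhere. By Eq.~(\ref{dom}), $|G_j|\le Cw_j^{p+1}$ everywhere, and $|\phi-c_j\zeta_j|\le C\tau w_j$ for $|x-n_j|\le D/2$. Outside the latter interval the integral of $|\zeta_j|w_j^{p+1}$ is at most $C\tau\rho_j^{p+1}$. Consequently, for small $\tau$,
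\begin{equation}\label{ampl}
\Pi_j=\int\zeta_jG_j=\mu_j|c_j|^pc_j\,[1+O(\tau)]\,,\qquad
\tilde c_j=c_j\Big(\frac{\rho_j^pc_j}{\Pi_j}\Big)^{1/p}=\bar c_j\,[1+O(\tau)]\,,
\end{equation}
where the first equality in each formula is a definition. Define also
\[
\chi_j(x)=\zeta_j(x)\int_{n_j}^xs_jG_j+s_j(x)\int_x^{\pm\infty}\zeta_jG_j\qquad\text{for }\pm(x-n_j)\ge0\,.
\]
On each side of $n_j$ one has $\vec\zeta_j\wedge\vec s_j=1$. The function $\chi_j$ vanishes at $n_j$, and its derivative jumps there by $\Pi_j$. Hence
\begin{equation}\label{chi}
(H-\omega)\chi_j=G_j-\Pi_j\,\delta(x-n_j)\,.
\end{equation}
With $d=|x-n_j|$, Eq.~(\ref{regular}) and the inequality $p\kappa>2\eta$ give
\[
|\vec\chi_j(x)|\le C\rho_j^{p+1}\Big[e^{-\kappa d}\int_0^de^{(2\eta-p\kappa)y}dy+e^{(\kappa+2\eta)d}\int_d^\infty e^{-(p+2)\kappa y}dy\Big]\le C\rho_j^pw_j(x)\,.
\]
Thus $|\beta\vec\chi_j|\le C|\Delta_{n_j}|w_j$. No information about any other resonance of $H$ is needed for this estimate.

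Consider the map $(c,\phi)\mapsto(\tilde c,\tilde\phi)$, where $\tilde\phi=\sum_j(\tilde c_j\zeta_j-\beta\chi_j)$. First fix $D$ so large that the errors in Eq.~(\ref{ampl}) are small. Then choose the sites so far out that $C|\Delta_{n_j}|\le\tau$ for all $j$. With these choices the map sends ${\cal C}$ into itself. It is continuous by dominated convergence. Its image is relatively compact by the Arzel\`a--Ascoli theorem, because $|\tilde\phi|+|\tilde\phi'|\le Cw$. The Schauder--Tychonoff theorem therefore provides a fixed point. At this point $\Pi_j=\rho_j^pc_j$, that is, $c_j\Delta_{n_j}+\beta\Pi_j=0$. The delta functions in Eqs.~(\ref{detune}) and (\ref{chi}) cancel, so $\phi$ is $C^1$ and solves Eq.~(\ref{stat}). For $D$ large,
\[
\phi(n_j)=\bar c_j\,[1+O(\tau)]
\]
has the sign of $\bar c_j$ and is comparable to $\rho_j$ in size. Different sequences of signs thus give a continuum of different states. Since $\ln\rho_j=o(n_j)$ and $\phi$ is bounded, the last relation in Eq.~(\ref{anom}) holds.

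Finally, $|\phi|\le Cw_j$ on $I_j$. For $|x|\le2n_j$ we use $f(|x|)\ge f(2n_j)$. For $|x|>2n_j$ we use $|x-n_j|\ge|x|/2$ and $\ln f(x)=o(x)$. This gives
\[
\sup_x\frac{|\phi(x)|^p}{f(|x|)}+\int\frac{|\phi(x)|^p}{f(|x|)}\,dx\le C_f\sum_j\frac{\rho_j^p}{f(2n_j)}\,,
\]
with $C_f$ independent of the selected sites. As $|\beta|\rho_j^p<r_{n_j}=o(f(2n_j))$, the sites can be selected so that the right hand side is at most one and also $\rho_j\le2^{-j}$. The last condition puts $\phi$ in every $L^q$. This completes the proof of (III). The same construction with a single site gives an exponentially decaying state, so the class of states in (II) is not empty for $\beta\neq0$.

To summarize, the independence of the localization length from the nonlinearity, proposed in \cite{IF}, holds for \emph{every state below an integrable envelope}, and the tail of such a state is asymptotically a multiple of a linear solution. It fails for normalizable states in general, however weak the nonlinearity. For $f=1/(1+x)$, statements (II) and (III) together show that there are normalizable states with $\limsup_{x\to\infty}\ln|\phi|/\ln x=-1/p$, whereas a bound by any faster power already implies exponential decay. Even these anomalous states retain the linear localization length as the scale on which they fall off from each peak, as expressed by Eq.~(\ref{profile}).

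The results are not tied to the cubic nonlinearity, nor entirely to white noise. The proofs use only the positivity of $\gamma$, the independence and reflection symmetry of identically distributed cells, the exponential moments of $\Lambda_n$, and an independent Gaussian constant in the potential of each cell. They apply without change, for example, to a step potential with independent, identically distributed Gaussian heights, for which $\gamma>0$ by Furstenberg's theorem. The exceptional set of realizations depends on $\omega$. By Fubini's theorem, the statements hold in almost every realization for almost every energy, but the remaining energies are not described here. The dynamical stability of the states, and their role in the spreading of wave packets, also remain open.

\end{document}
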